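# Every Weitzenböck manifold is a limit of dislocated flat manifolds: optimal rates and sharp uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupferman and Maor showed that torsion on a surface arises as a limit of edge dislocations, and asked for the extension to screw and mixed dislocations. We prove that every compact Weitzenböck manifold, of any dimension and holonomy, is a limit of flat manifolds with dislocations. In dimension three the dislocations are well-separated smooth curves whose Burgers vectors all have the same length. We determine the optimal $L^p$ convergence rate for quantized dislocations, for every $1\le p\le\infty$. We also show that limits need not be unique under the original definition of convergence, and we prove uniqueness under a sharp condition weaker than the one in the published erratum.

## 1. Introduction

### Setting

Manifolds are smooth, compact, connected and of dimension $d\ge2$. Corners are allowed. A *Weitzenböck manifold* $(M,g,\nabla)$ is a Riemannian manifold with a flat metric connection. Its torsion is $T=d^\nabla\mathrm{Id}$. We write $d_M$ for distance, $|X|$ for volume, and $\partial A$ for the topological boundary of $A$ relative to $M$.

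Following [1], $(M_n,g_n,\nabla_n)$ *converges* to $(M,g,\nabla)$ with exponent $p$ if there are $d$-dimensional submanifolds $A_n\subset M$ and diffeomorphisms $F_n:A_n\to M_n$ such that:

- **(K1)** $|M\setminus A_n|\to0$.
- **(K2)** $\operatorname{dis}F_n:=\sup_{x,y\in A_n}|d_{M_n}(F_nx,F_ny)-d_M(x,y)|\to0$.
- **(K3)** The distance from $dF_n$ to the linear isometries tends to $0$ in $L^p(A_n)$.
- **(K4)** Each point has a neighbourhood $U$, a $\nabla$-parallel frame $E$ on $U$, and $\nabla_n$-parallel frames $E_n$ on $F_n(U\cap A_n)$, with $\|F_n^*E_n-E\|_{L^p(U\cap A_n)}\to0$.

In [1] the manifolds are oriented, the isometries preserve orientation, and $p\ge d$. For oriented $M$, our constructions satisfy that version too. Lipschitz constants always refer to the restriction of $d_M$ to $A_n$.

### Previous results

**Existence.** In [1], one particular surface is obtained as a limit of flat surfaces with edge dislocations of size $\varepsilon$, with distortion $O(\sqrt\varepsilon)$. The best general result I know is [3]: every compact oriented Weitzenböck *surface* is a limit of flat surfaces with edge dislocations. Two-dimensional refinements, including uniform convergence and convergence of elastic energies, are in [4, 5, 6]. Convergence as currents is studied in [7].

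In Euclidean three-space, smooth densities are approximated by quantized lines in [8, 9]. Those results concern currents and energies rather than intrinsic distances. I know of no realization theorem in the sense of (K1)–(K4) for $d\ge3$.

**Uniqueness.** Uniqueness of the limit under (K1)–(K4) was asserted in [1]. The erratum [2] reports an error in the proof and recovers the conclusion under three further assumptions:

- $p\ge\frac12(d+2+\sqrt{d^2+4})$;
- (K3) also holds for $F_n^{-1}$;
- $\operatorname{Lip}(F_n^{\pm1})^2\,|M\setminus A_n|\to0$.

It does not decide whether the original statement is true.

### New results

A *dislocated body* over $M$ is a pair $(A,P)$. Here $A\subset M$ is a $d$-dimensional submanifold, and $P$ is an automorphism of $TM|_A$ satisfying $d^\nabla P=0$ as a vector-valued 1-form. As in [1, §4], the dislocation cores $M\setminus A$ are removed.

Give $A$ the metric $g_P=g(P\cdot,P\cdot)$, with intrinsic distance $d_P$. In a parallel orthonormal frame $E$, the components of $P$ are closed, so they are locally the differentials of Euclidean coordinates for $g_P$. Thus **$g_P$ is flat, and $P^{-1}E$ is parallel for its Levi-Civita connection.** If $U\subset M$ is open and simply connected, a loop in $A\cap U$ has trivial rotational holonomy. Its *Burgers vector* is $\oint P$, computed in a parallel trivialization over $U$.

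For Burgers vectors of size $\varepsilon$ and cores of radius $r$, put

$$
e_p(\varepsilon,r)=\begin{cases}\sqrt\varepsilon,&1\le p<2,\\ \big(\varepsilon\log(\sqrt\varepsilon/r)\big)^{1/2},&p=2,\\ (\varepsilon/r)\,(r^2/\varepsilon)^{1/p},&2<p\le\infty.\end{cases}
$$

**Theorem A (realization).** Let $(M,g,\nabla)$ be any Weitzenböck manifold. There are constants $c,C>0$ and finitely many nonzero parallel vector fields $b_j$, defined on open sets $U_j$, with the following property. Whenever $\varepsilon/c\le r\le c\sqrt\varepsilon$, there is a dislocated body $(A,P)$ such that:

**(a)** There are compact codimension-two submanifolds $Z_j\subset U_j$, not necessarily connected, transverse to each other and to the faces of $M$. The Burgers vector of $Z_j$ is $\varepsilon b_j$. Their union $Z$ satisfies
$$\{d_M(\cdot,Z)<cr\}\subset M\setminus A\subset\{d_M(\cdot,Z)<Cr\},$$
$$\mathcal H^{d-2}(Z)\le C/\varepsilon,\qquad \mathcal H^{d-1}(\partial A)\le Cr/\varepsilon,\qquad |M\setminus A|\le Cr^2/\varepsilon .$$
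If $d\le3$, the $Z_j$ are disjoint and distinct components of $Z$ are at distance at least $c\sqrt\varepsilon$.

**(b)** $\|P-\mathrm{Id}\|_{L^p(A)}\le C_p\,e_p(\varepsilon,r)$ for all $1\le p\le\infty$.

**(c)** On $A\times A$ we have $\frac12d_M\le d_P\le Cd_M$ and
$$|d_P-d_M|\le C\big(\varepsilon^2/r^2+r^2/\varepsilon\big).$$

**(d)** For every $(d-2)$-form $\psi$ compactly supported in an oriented interior coordinate ball,
$$\Big|\varepsilon\sum_j\int_{Z_j}b_j\,\psi-\int T\wedge\psi\Big|\le C\sqrt\varepsilon\,\|d\psi\|_\infty .$$

The $b_j$ may be chosen of unit length. If $\nabla$ preserves a bundle of lattices $\Lambda\subset TM$, they may instead be chosen from local bases of $\Lambda$, and then all Burgers vectors lie in $\varepsilon\Lambda$. If there is a global parallel frame, the $b_j$ may be taken to be its members.

Choose $\varepsilon\ll r\ll\sqrt\varepsilon$. Then the flat manifolds $(A,g_P)$, with their Levi-Civita connections, converge to $(M,g,\nabla)$ through the identity maps. These maps are uniformly bi-Lipschitz, and (K3) and (K4) hold in $L^\infty$. Hence the stronger definition of [2] is also satisfied. The choice $r=\varepsilon^{3/4}$ gives distortion $O(\sqrt\varepsilon)$, the rate of the example in [1], for every $M$.

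**Theorem B (the rates in (b) are optimal).** Let $U$ be an interior coordinate ball on which $T\not\equiv0$, and let $\Lambda$ be a full lattice of parallel vector fields on $U$. For $C_0>0$ and $1\le p\le\infty$ there is $c>0$ with the following property. Suppose $\varepsilon\le r\le c\sqrt\varepsilon$, and let $(A,P)$ be a dislocated body whose Burgers vectors in $U$ lie in $\varepsilon\Lambda$, with
$$\mathcal H^{d-1}(\partial A)\le C_0r/\varepsilon,\qquad |M\setminus A|\le C_0r^2/\varepsilon .$$
Then $\|P-\mathrm{Id}\|_{L^p(A)}\ge c\,e_p(\varepsilon,r)$.

For uniqueness, define
$$\kappa(F_n)=\inf\big\{L\,|M\setminus A_n|+\delta\,\mathcal H^{d-1}(\partial A_n)\big\},$$
where the infimum is over $L,\delta\ge0$ such that $d_{M_n}(F_nx,F_ny)\le L\,d_M(x,y)+\delta$ on $A_n\times A_n$. Given (K1), either of the following implies $\kappa(F_n)\to0$:
$$\operatorname{Lip}(F_n)\,|M\setminus A_n|\to0,\qquad\qquad \operatorname{dis}(F_n)\,\mathcal H^{d-1}(\partial A_n)\to0 .$$

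**Theorem C (uniqueness).** Suppose $(M_n,g_n,\nabla_n)$ converges with exponent $p\ge1$ to $(M,g,\nabla)$ through maps $F_n$, and to $(M',g',\nabla')$ through maps $G_n$. Assume $\kappa(F_n)\to0$ and $\kappa(G_n)\to0$. If $p<d$, assume also $|M_n|\to|M|$. Then there is a Riemannian isometry $H:M\to M'$ with $H^*\nabla'=\nabla$.

This contains the result of [2]. It restores the original range $p\ge d$, removes all assumptions on the inverse maps, and lowers the power of the Lipschitz constant from two to one.

**Theorem D (sharpness).** For every $a>0$ there is a sequence of flat manifolds that converges, for every $p<\infty$, both to the Euclidean cube and to the same cube with a connection of nonzero torsion. The two sequences of maps $F_n:A_n\to M_n$ and $G_n:B_n\to M_n$ satisfy
$$\kappa(F_n)\to0,\qquad \limsup_n\operatorname{Lip}(G_n)\,|M\setminus B_n|\le a .$$

So the uniqueness theorem of [1] is false as originally stated. Moreover, $\kappa\to0$ in Theorem C cannot be replaced by any fixed smallness condition, and the power one cannot be lowered.

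### Ideas used

We obtain the dislocations as zeros of complex functions whose phases follow prescribed 1-forms. This device is familiar from Ginzburg–Landau theory, and is used in [10] to extract vortex filaments. To control the zeros uniformly, we adapt Donaldson's colouring argument for quantitative transversality [11]. Theorem B uses the ball construction of Jerrard and Sandier [12, 13]. Theorem C applies to distance functions the principle that weak convergence to extreme points is strong [14].

## 2. Uniformly generic phases

In Sections 2–4 we write
$$h=\sqrt\varepsilon,\qquad t=r/h,\qquad \mu=\varepsilon/r=h/t .$$
In Theorem A both $t$ and $\mu$ are small, and hence so is $h=\mu t$. Constants are independent of $\varepsilon$ and $r$.

Using local parallel frames, their dual coframes and a partition of unity, write
$$\mathrm{Id}=\sum_{j=1}^N\omega_j\otimes b_j. \tag{1}$$
Here $b_j$ is a smooth vector field on $M$ that is parallel on $U_j$, and $\omega_j$ is a smooth 1-form compactly supported in $U_j$. The frames can be chosen in any of the ways listed in Theorem A. Fix a smooth $\chi_j:M\to[0,1]$, compactly supported in $U_j$ and equal to $1$ on $\operatorname{supp}\omega_j$.

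### Cells

Fix finitely many charts onto relatively open subsets of $[0,\infty)^d$. In each chart fix a compact set, so that these sets cover $M$. A *cell* is a cube
$$Q=q+hI,\qquad I=[0,2]^d,\quad q\in h\mathbb N_0^d,$$
in one of the charts, which meets the corresponding compact set. Put $Q^+=(q+[-h,3h]^d)\cap[0,\infty)^d$. For small $h$, these sets lie in fixed compact parts of the charts.

Every $x\in M$ can be written as $q+hy$ in some cell so that, for each $i$,
$$y_i\in[\tfrac12,\tfrac32],\quad\text{or}\quad q_i=0\text{ and }y_i\le\tfrac12. \tag{2}$$
In particular, every ball of radius $ch$ lies in a cell. There are $O(h^{-d})$ cells, and each $Q^+$ meets boundedly many others. We can therefore colour the cells with a fixed number of colours so that the sets $Q^+$ of any one colour are disjoint.

Let $\lambda_{Q,j}(x)=\omega_j(q)\cdot(x-q)$. Fix $\zeta\in C_c^\infty((-1,3)^d)$ equal to $1$ on $I$. For $s:M\to\mathbb C^N$ and $w:\mathbb R^d\to\mathbb C^N$, and with $x=q+hy$, define
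$$(R_Qs)_j(y)=e^{-2\pi i\lambda_{Q,j}(x)/\varepsilon}s_j(x),\qquad (S_Qw)_j(x)=e^{2\pi i\lambda_{Q,j}(x)/\varepsilon}\zeta(y)w_j(y).$$
The first function is defined on $I$. The second is extended by zero outside $Q^+$. Then $R_QS_Qw=w|_I$, and for any two cells
$$\|R_{Q'}S_Qw\|_{C^{d+1}(I)}\le C\|w\|_{C^{d+1}([-1,3]^d)}. \tag{3}$$

To see (3), note first that the rescaled coordinate changes have bounded derivatives. On $Q'\cap Q^+$, both $d\lambda_{Q,j}$ and $d\lambda_{Q',j}$ equal $\omega_j+O(h)$. So the first $y$-derivatives of $(\lambda_{Q,j}-\lambda_{Q',j})/\varepsilon$ are $O(h^2/\varepsilon)=O(1)$. Those of order $m\ge2$ are $O(h^m/\varepsilon)=O(1)$.

### Genericity

Let $\mathcal G\subset C^d(I;\mathbb C^N)$ be the set of $u$ satisfying:

- **(G1)** For every nonempty $J\subset\{1,\dots,N\}$ and every closed face of $I$, including $I$ itself, the restriction of $u_J=(u_j)_{j\in J}$ to that face is a submersion at each of its zeros.
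- **(G2)** For every $j$, every $y\in I$ and every unit vector $v$, the numbers $\partial_v^mu_j(y)$, $0\le m<d$, are not all zero.

The set $\mathcal G$ is open. Moreover, for each $u$, we have $u+w\in\mathcal G$ for almost every polynomial $w$ of degree less than $d$. For (G1), apply Sard's theorem to the constant term of $w$; regularity $C^d$ suffices. For (G2), the $C^1$ map
$$(y,v,w)\mapsto\big(\partial_v^m(u_j+w_j)(y)\big)_{0\le m<d}\in\mathbb C^d$$
is a submersion in $w$. Its zero set has codimension $2d$, whereas $(y,v)$ ranges over $2d-1$ dimensions. So the zero set projects to a null set of polynomials.

**Lemma 1.** There is a compact set $\mathcal K\subset\mathcal G$ such that, for all small $h$, some smooth $s:M\to\mathbb C^N$ satisfies $R_Qs\in\mathcal K$ for every cell $Q$. Moreover $|s_j|\le3/2$, and $s_j=1$ outside a compact subset of $U_j$.

*Proof.* Start with $s_j^0=1-\chi_j$. If $s_j^0\not\equiv0$ on $Q$, then $\omega_j$ vanishes somewhere on $Q$, so $|\omega_j(q)|\le Ch$. Thus $\|R_Qs^0\|_{C^{d+1}}\le B$ for a constant $B$. Let $\mathcal B$ be the $C^d$-closure of the $C^{d+1}$-ball of radius $B+1$. It is compact.

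We claim that for each $\delta>0$ there is $\eta(\delta)>0$ such that every $u\in\mathcal B$ admits a polynomial $w$ with
$$\|w\|_{C^{d+1}([-1,3]^d)}\le\delta,\qquad \operatorname{dist}_{C^d}(u+w,\mathcal G^c)\ge\eta(\delta), \tag{4}$$
and with $w_j=0$ whenever $\min_I|u_j|\ge\frac12$.

Fix a set $J_0$ of indices, and consider the compact set of $u\in\mathcal B$ with $\min_I|u_j|\ge\frac12$ for $j\in J_0$. Conditions involving these indices hold automatically. So for each such $u$ there is a polynomial $w$ of norm at most $\delta$ with $w_{J_0}=0$ and $u+w\in\mathcal G$. The same $w$ works, with a positive margin, in a neighbourhood of $u$. Finite subcovers for the finitely many $J_0$ prove the claim.

By (3) and bounded overlap, there is $C_1$ such that adding $\sum_QS_Qw_Q$, with all $\|w_Q\|\le\delta$, changes each $R_{Q'}s$ by at most $C_1\delta$ in $C^{d+1}$. Choose $\delta_k>0$ and $\eta_k=\eta(\delta_k)$ successively so that
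$$C_1\delta_k\le2^{-k-1}\min(1,\eta_1,\dots,\eta_{k-1}).$$
For each cell $Q$ of colour $k$, apply (4) to $R_Qs^{k-1}$ with $\delta=\delta_k$, obtaining $w_Q$. Set $s^k=s^{k-1}+\sum S_Qw_Q$, the sum being over that colour.

The total change in any cell is at most $\frac12$ in $C^{d+1}$, so all representatives stay in $\mathcal B$. If $Q$ has colour $k$, then $R_Qs^k=R_Qs^{k-1}+w_Q$ has distance at least $\eta_k$ from $\mathcal G^c$. Later steps move it by at most $\eta_k/2$. So the final function $s$ has all its representatives in
$$\mathcal K=\{u\in\mathcal B:\operatorname{dist}_{C^d}(u,\mathcal G^c)\ge\tfrac12\min_k\eta_k\}.$$

Finally, if $Q$ misses $\operatorname{supp}\chi_j$, then $|s_j^k|\ge\frac12$ on $Q$ for all $k$, so $w_{Q,j}=0$. Hence $s_j=1$ outside a $Ch$-neighbourhood of $\operatorname{supp}\chi_j$. ∎

Fix this $s$. The compactness of $\mathcal K$ has two consequences.

**Lemma 2 (product charts).** There is a constant $a>0$ with the following property. Each $x\in M$ has a neighbourhood $W\supset B(x,ch)$, a set of indices $J$, and a diffeomorphism
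$$\Psi=\big((z_j)_{j\in J},w\big):W\longrightarrow\prod_{j\in J}D(z_j(x),a)\times\Omega .$$
Here $D$ denotes a disc in $\mathbb C$, and $\Omega$ is a box with sides at most $2a$. We have $c|v|\le h|d\Psi(v)|\le C|v|$. For $j\in J$, $z_j$ is $s_j$ times a smooth unimodular function. For $j\notin J$, $|s_j|\ge a$ on $W$.

*Proof.* There is $\eta\in(0,\frac12)$ with the following property. If $u\in\mathcal K$, $|u_j(y)|\le\eta$ for $j\in J$, and $y_i\le\eta$ for $i\in K$, then the differential of $(u_J,y_K)$ at $y$ has a right inverse of norm at most $1/\eta$. Otherwise a limit of counterexamples would violate (G1) on the face $\{y_K=0\}$.

Write $x=q+hy$ as in (2), let $u=R_Qs$, and take $J$ and $K$ maximal. Complete $(u_J,y_K)$ by the orthogonal projection onto the kernel of its differential at $y$. Extend $u$ past $I$ with a uniform $C^2$ bound. The inverse function theorem gives a uniformly bi-Lipschitz chart onto a product of discs and intervals of a fixed radius $a$.

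For small $a$, on this chart we have $|u_j|\ge\eta/2\ge a$ for $j\notin J$, and $M$ is described by $y_i\ge0$, $i\in K$. Restrict the chart to $M$. ∎

**Lemma 3 (winding).** If $u\in\mathcal K$ and $u_j$ has no zero on a straight segment in $I$, then $\arg u_j$ changes by at most $C$ along that segment.

*Proof.* Let $v$ be the direction of the segment. By (G2) and compactness, $\max_{m<d}|\partial_v^mu_j|\ge c$ everywhere. The $C^d$ bound lets us split the segment into at most $C$ pieces, on each of which $\operatorname{Re}(\xi\,\partial_v^mu_j)>0$ for some $m<d$ and some constant $\xi\in\mathbb C$. By Rolle's theorem, $\operatorname{Re}(\xi u_j)$ has at most $m$ zeros on such a piece. Between these zeros $u_j$ stays in a half-plane, so its argument changes by at most $\pi$. ∎

## 3. Proof of Theorem A

Define
$$Z_j=\{s_j=0\},\qquad A=\{\min_j|s_j|\ge t\},\qquad \beta_j=\frac\varepsilon{2\pi}\,d\arg s_j,\qquad P=\sum_j\beta_j\otimes b_j .$$
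Each $\beta_j$ is closed off $Z_j$ and is supported where $b_j$ is parallel. Hence $d^\nabla P=0$ off $Z$. On a cell, with $u=R_Qs$,
$$\beta_j-\omega_j=(d\lambda_{Q,j}-\omega_j)+\frac\varepsilon{2\pi}\,d\arg u_j. \tag{5}$$
The first term is $O(h)$, and the $x$-derivative of $u_j$ is $O(1/h)$. By (1),
$$|\beta_j-\omega_j|\le\frac{Ch}{|s_j|},\qquad |P-\mathrm{Id}|\le Ch\sum_j\frac1{|s_j|}. \tag{6}$$
In particular $|P-\mathrm{Id}|\le C\mu\le\frac12$ on $A$. So $P$ is invertible there and has positive determinant.

### Proof of (a), (b) and (d)

Take $t<a$. In a product chart, $Z_j=\{z_j=0\}$ and $A=\{|z_j|\ge t\text{ for }j\in J\}$. Thus $A$ is a manifold with corners, and the transversality assertions hold. Connectedness of $A$ is proved in Step 1 below. If $d\le3$, then $|J|\le1$, so $Z\cap W$ is connected and lies in a single $Z_j$. This gives the separation.

The charts also give
$$c|s_j|\le\min\{1,d_M(\cdot,Z_j)/h\}\le C|s_j|,$$
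which proves the two inclusions in (a).

Each cell is covered by boundedly many product charts. Hence, for every $\lambda>0$,
$$|Q\cap\{|s_j|\le\lambda\}|\le C\lambda^2h^d. \tag{7}$$
Likewise $\mathcal H^{d-1}(Q\cap\partial A)\le Cth^{d-1}$ and $\mathcal H^{d-2}(Q\cap Z)\le Ch^{d-2}$. Summing over the cells gives the measure bounds in (a).

Coorient $Z_j$ by $s_j$. Around a meridian of $Z_j$, the function $s_j$ has winding number one and the other $s_k$ have winding number zero. So the Burgers vector is $\varepsilon b_j$.

In the lattice case, consider any loop in $A\cap U$, with $U$ simply connected, and fix $j$. Either the loop lies in $U_j$, or it can be cut at points where $s_j=1$ into arcs, each lying in $U_j$ or in $\{s_j=1\}$. Each piece contributes to $\oint\beta_j\otimes b_j$ an integer multiple of a vector in $\varepsilon\Lambda$. Thus $\oint P\in\varepsilon\Lambda$.

By (6), (7) and the layer-cake formula,
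$$\int_A|P-\mathrm{Id}|^p\le C_p\,h^p\Big(1+\int_t^1\lambda^{1-p}\,d\lambda\Big).$$
This is (b) for finite $p$. The case $p=\infty$ was shown above.

The same estimates give $\|P-\mathrm{Id}\|_{L^1(M)}\le Ch$. Since $d(d\arg z)=2\pi\delta_0$, we have $d\beta_j=\varepsilon[Z_j]$ as currents. Testing $d^\nabla(P-\mathrm{Id})$ against $\psi$ proves (d).

### Proof of (c)

**Step 1: bi-Lipschitz bounds.** The bound $|P-\mathrm{Id}|\le\frac12$ gives $d_P\ge\frac12d_M$.

Two points outside an open disc in $\mathbb C$ can be joined outside it by a path of length at most $\pi/2$ times their distance. Apply this in each factor of the product chart at $x$. We obtain $d_P(x,x')\le Cd_M(x,x')$ whenever $x,x'\in A$ and $d_M(x,x')\le c_1h$, for a small constant $c_1$.

Every point of $M$ is within $Cr$ of $A$, as one sees by moving each $z_j$ with $|z_j|<t$ out to modulus $t$. If $d_M(x,x')>c_1h$, subdivide a shortest path into at most $Cd_M(x,x')/h$ pieces of length at most $c_1h/2$. Move the division points into $A$, each by at most $Cr\le c_1h/4$, and apply the local bound. Thus $A$ is connected and $d_P\le Cd_M$.

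**Step 2: $d_P\le d_M+C(h+t^2)$.** Fix $x,x'\in A$. By Step 1, $d_P(x,\cdot)$ extends to a $C$-Lipschitz function $\phi$ on $M$. Put
$$f=\sum_j\big(\mathbf 1_{\{|s_j|\le t\}}+h/|s_j|\big).$$
By (6), every Lipschitz path $\gamma$ in $M$ satisfies, almost everywhere,
$$|(\phi\circ\gamma)'|\le(1+Cf(\gamma))\,|\gamma'|. \tag{8}$$

Multiply the coordinate vector fields of our charts by nonnegative cutoffs that equal $1$ near the chosen compact sets. This gives vector fields $X_1,\dots,X_m$ whose forward flows preserve $M$. For $\tau\in[0,h]^m$, let $\psi_\tau$ be the composition of these flows for the times $\tau_i$. It moves points by $O(h)$ and multiplies lengths by $1+O(h)$.

Near any point $y$, some $d$ of these fields are the coordinate fields of a chart. As a function of the corresponding $d$ times, $\psi_\tau(y)$ has differential $\mathrm{Id}+O(h)$ in that chart. A change of variables and (7) give
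$$h^{-m}\int_{[0,h]^m}f(\psi_\tau(y))\,d\tau\le Ch^{-d}\int_{B(y,Ch)}f\le C(t^2+h).$$
Let $\gamma$ be a shortest path in $M$ from $x$ to $x'$. Apply (8) to $\psi_\tau\circ\gamma$ and average over $\tau$. Moving the endpoints changes $\phi$ by $O(h)$, so the claim follows.

**Step 3: $d_M\le d_P+C(h+\mu^2)$.** We must show that a path gains little by spiralling around a core.

Consider a path $\gamma$ in $A$ from $x_0$ to $x_1$, of $g$-length $c_1h$. For small $c_1$ it lies in a cell. In that cell, use the constant inner product $g(x_0)$, which changes lengths by a factor $1+O(h)$. Parametrize $\gamma$ by arclength for this inner product, on $[0,\ell]$, where $\ell\asymp h$. Choose a unit vector $v$ with $x_1-x_0=|x_1-x_0|v$, and set
$$e=\int_0^\ell|\gamma'-v|^2=2(\ell-|x_1-x_0|).$$
Then $\int|\gamma'-v|\le\sqrt{\ell e}$.

Split $[0,\ell]$ into at most $1+\sqrt{\ell e}/(c_2r)$ intervals, on each of which $\int|\gamma'-v|\le c_2r$. On each interval, $\gamma$ is within $2c_2r$ of its linear interpolation. Since $A$ has distance at least $cr$ from $Z$, for small $c_2$ the linear homotopy between the two avoids $Z$. Lemma 3 and (5) therefore give
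$$\Big|\int_\gamma(\beta_j-\omega_j)\Big|\le Ch^2+C\varepsilon\Big(1+\frac{\sqrt{\ell e}}r\Big)\le Ch^2+C\mu\sqrt{\ell e}.$$

Put $w=(P-\mathrm{Id})\gamma'$, so that $|w|\le C\mu$. Since $b_j=b_j(x_0)+O(h)$ on the cell, the last estimate implies $|\int\langle w,v\rangle|\le Ch^2+C\mu\sqrt{\ell e}$. Now
$$|P\gamma'|\ge\langle\gamma'+w,\gamma'\rangle=1+\langle w,v\rangle+\langle w,\gamma'-v\rangle .$$
Integrating, and then using Young's inequality,
$$\int_0^\ell|P\gamma'|\ge|x_1-x_0|+\tfrac12e-C\mu\sqrt{\ell e}-Ch^2\ge|x_1-x_0|-C(\mu^2+h)h .$$
The cell is convex, and the $g_P$-length of $\gamma$ is at least $c_1h/2$. Hence
$$d_M(x_0,x_1)\le\big(1+C(\mu^2+h)\big)\operatorname{Length}_{g_P}(\gamma).$$
Any path in $A$ splits into such pieces and one remainder of $g$-length less than $c_1h$. Since $d_P\le C$, the claim follows.

Finally $h=\mu t\le\frac12(\mu^2+t^2)$, so Steps 2 and 3 give (c). This proves Theorem A. ∎

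**Remark (screw dislocations create shortcuts).** The term $\varepsilon^2/r^2$ in (c) reflects a real effect. Give $[-1,1]^3$ the parallel orthonormal coframe $dx_1,\ dx_2,\ dx_3+x_1dx_2$. Apply our construction on the square $[-1,1]^2$ to the single form $x_1dx_2$, obtaining a closed form $\beta$ on a perforated square. The coframe $dx_1,\ dx_2,\ dx_3+\beta$ describes straight screw dislocations.

The boundary of a planar core near the origin is a loop of length $\ell\asymp r$ with $\oint\beta=\pm\varepsilon$. Take two points over the same point of this loop, at heights $0$ and $H$, with $H$ small and fixed. Their distance in the limit manifold is $H$, because vertical lines are unit-speed geodesics. In the dislocated body, a helix with $k$ turns joins them with length $(k^2\ell^2+(H-k\varepsilon)^2)^{1/2}$.

Take $k$ nearest to $H\varepsilon/(\ell^2+\varepsilon^2)$. For $\varepsilon\le r\le c\sqrt\varepsilon$, the length is then at most $H-c\varepsilon^2/r^2$. So in this example the identity maps violate (K2) when $r/\varepsilon$ stays bounded.

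## 4. Proof of Theorem B

Here $h\le t$, and $t$ is small. Choose a linear functional that is integer-valued on $\Lambda$ and does not annihilate $T$. Applying it to $\mathrm{Id}$ and $P$ gives 1-forms $\omega$ on $U$ and $\beta$ on $A\cap U$. The form $\beta$ is closed and has periods in $\varepsilon\mathbb Z$.

We work in a fixed coordinate cube on which
$$f_0\le d\omega(\partial_1,\partial_2)\le2f_0,\qquad f_0>0.$$
Let $\alpha=\beta-\omega$, and let $m$ be its $L^p$ norm on the part of $A$ in this cube. It suffices to prove $m\ge c\,e_p$.

**The case $p=\infty$.** Fix a test form $\psi$ with $\int d\omega\wedge\psi=1$. Since $|M\setminus A|$ is small, Stokes' theorem gives
$$\tfrac12\le\int_Ad\omega\wedge\psi=-\int_Ad\alpha\wedge\psi\le Cm\big(1+\mathcal H^{d-1}(\partial A)\big)\le Cm\,r/\varepsilon .$$

**Slicing.** Let $p<\infty$, and let $\ell$ be small. Tile the planes parallel to the $(x_1,x_2)$-plane by squares of side $\ell$. By Fubini's theorem, the coarea inequality and Markov's inequality, some closed square $S$ satisfies
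$$\mathcal H^2(S\setminus A)\le Ct^2\ell^2,\qquad\mathcal H^1(S\cap\partial A)\le C\ell^2t/h,\qquad\int_{S\cap A}|\alpha|^p\le C\ell^2m^p. \tag{9}$$
Cover the compact set $S\cap\partial A$ by finitely many closed discs of total radius $R_0=C'\ell^2t/h$. Two discs that meet lie in one disc whose radius is the sum of their radii. So we may assume the discs are disjoint.

Let $S_\sigma$ be the concentric square of side $\sigma\in[\ell/2,\ell]$. We shall use the following observation.

> $(*)$ If discs of total radius at most $\ell/20$ cover $S\cap\partial A$, then $\partial S_\sigma$ avoids them and lies in $A$ for a set of $\sigma$ of measure at least $\ell/4$.

Indeed, the discs exclude a set of $\sigma$ of measure at most $\ell/5$. Each remaining $\partial S_\sigma$ lies either in $A$ or in its complement. By (9), the latter occurs for a set of $\sigma$ of measure $O(t^2\ell)$.

**The case $p<2$.** By Hölder's inequality we may take $p=1$. Choose $\ell^2=\varepsilon/(4f_0)$, so that $R_0=O(t\ell)$. Then $\int_{S_\sigma}d\omega\in[\varepsilon/16,\varepsilon/2]$. Whenever $\partial S_\sigma\subset A$, quantization therefore gives $|\oint_{\partial S_\sigma}\alpha|\ge\varepsilon/16$. Integrating over the set in $(*)$ yields $\ell^2m\ge c\ell\varepsilon$, that is, $m\ge ch$.

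**The case $2\le p<\infty$.** We may assume $m\le e_p$. Choose $\ell=h\,t^{1/p-1}$. Then $\ell$, $m/\ell$ and $R_0/\ell=C't^{1/p}$ all tend to zero with $t$.

Grow the discs about their centres at a common relative rate, merging them whenever they touch. Parametrize this process by the total radius $R\in[R_0,\ell/20]$. There are finitely many mergers, and the annuli swept out have disjoint interiors.

By $(*)$ and (9), we can choose $\sigma$ so that $\partial S_\sigma\subset A$ avoids the final discs and $\int_{\partial S_\sigma}|\alpha|\le C\ell m$. Then $\oint_{\partial S_\sigma}\beta\ge f_0\ell^2/8$.

At any stage $R$, consider the discs $B$ inside $S_\sigma$, with radii $\rho_B$. Their complement in $S_\sigma$ is connected and misses $\partial A$, so its closure lies in $A$. Write $\oint_{\partial B}\beta=\varepsilon k_B$ with $k_B\in\mathbb Z$. Stokes' theorem gives $\varepsilon\sum k_B\ge f_0\ell^2/8$.

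Discard the discs with $\varepsilon|k_B|<2\int_Bd\omega$. They contribute at most $4\pi f_0R^2\le f_0\ell^2/16$ to this sum. The remaining discs satisfy
$$|k_B|\ge1,\qquad\Big|\oint_{\partial B}\alpha\Big|\ge\frac{\varepsilon|k_B|}2,\qquad\sum|k_B|\ge\frac{c\ell^2}\varepsilon .$$
Apply Hölder's inequality first on each circle and then to the sum:
$$\sum\rho_B\int_{\partial B}|\alpha|^p\ge c\varepsilon^p\sum|k_B|^{p-1}\rho_B^{2-p}\ge c\varepsilon^p(\ell^2/\varepsilon)^{p-1}R^{2-p}.$$
Between mergers, $d\rho_B=\rho_B\,dR/R$. Integrating in $R$ and using (9),
$$m^p\ge c\,\varepsilon\,\ell^{2p-4}\int_{R_0}^{\ell/20}R^{1-p}\,dR .$$
For $p=2$ the right side is at least $c\varepsilon\log(1/t)$. For $p>2$ it is at least $c\varepsilon(t/h)^{2-p}=ch^pt^{2-p}$. In both cases $m\ge c\,e_p$. ∎

## 5. Proof of Theorem C

We recover the parallel frames from derivatives of distance functions. This lets us treat $F_n$ and $G_n$ separately, with no integral bound on the derivative of $G_n^{-1}\circ F_n$.

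**Lemma 4.** Assume (K1)–(K3) and $\kappa(F_n)\to0$. Let $z_n\in A_n$ converge to $z$, and put
$$v_n=d_{M_n}(F_nz_n,F_n(\cdot)),\qquad u=d_M(z,\cdot).$$
Then $\mathbf 1_{A_n}dv_n\to du$ in $L^1(M)$.

*Proof.* By (K2), $\sup_{A_n}|v_n-u|\to0$. In particular $0\le v_n\le D$ for a constant $D$. Choose $L_n,\delta_n$ admissible in the definition of $\kappa(F_n)$, with
$$L_n|M\setminus A_n|+\delta_n\mathcal H^{d-1}(\partial A_n)\to0.$$
The function
$$w_n(x)=\min\Big\{D,\ \inf_{y\in A_n}\big(v_n(y)+L_nd_M(x,y)\big)\Big\}$$
is $L_n$-Lipschitz on $M$, takes values in $[0,D]$, and satisfies $v_n-\delta_n\le w_n\le v_n$ on $A_n$.

For a smooth vector field $X$ supported in the interior of $M$, the divergence theorem gives
$$\int_{A_n}\big(dv_n(X)+v_n\operatorname{div}X\big)=\int_{\partial A_n}(v_n-w_n)\langle X,\nu\rangle-\int_{M\setminus A_n}\big(dw_n(X)+w_n\operatorname{div}X\big).$$
The right side tends to zero. So $\xi_n=\mathbf 1_{A_n}dv_n$ converges to $du$ in distributions.

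Let $\hat\xi_n=\xi_n/\max(1,|\xi_n|)$. Since $|\xi_n|$ is at most the operator norm of $dF_n$, (K3) gives $\xi_n-\hat\xi_n\to0$ in $L^1$. Hence $\hat\xi_n\rightharpoonup du$ weakly in $L^2$. As $|\hat\xi_n|\le1$ and $|du|=1$ almost everywhere,
$$\int_M|\hat\xi_n-du|^2\le2\int_M\big(1-\langle\hat\xi_n,du\rangle\big)\to0 .\qquad∎$$

We now prove the theorem. Write $G_n:B_n\subset M'\to M_n$ and $H_n=G_n^{-1}\circ F_n$.

**Step 1: the isometry.** This step is as in [1]. The sets $A_n$ and $B_n$ are $o(1)$-dense, and $\operatorname{dis}H_n\to0$. A diagonal argument gives a subsequence and a distance-preserving bijection $H:M\to M'$ with
$$\sup_{x\in A_n}d_{M'}(H_nx,Hx)\to0.$$
By invariance of domain and the Myers–Steenrod theorem, $H$ is a smooth isometry between the interiors. In particular $|M|=|M'|$.

**Step 2: matching large sets.** We have $|M_n|\to|M|$. For $p<d$ this is assumed. For $p\ge d$ it follows from (K3), because a linear map within distance $s$ of an isometry has Jacobian within $(1+s)^d-1$ of $1$.

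Call a sequence of measurable subsets of $M$, or of $M'$, *large* if the volumes of the complements tend to zero. We claim that if $X_n\subset A_n$ and $Y_n\subset B_n$ are large, then so is $X_n\cap H_n^{-1}(Y_n)$.

By (K3), we may shrink $X_n$ and $Y_n$, keeping them large, so that the Jacobians of $F_n$ and $G_n$ tend to $1$ uniformly on them. Then $|G_n(Y_n)|\to|M'|=\lim|M_n|$. Therefore, for large $n$,
$$|X_n\setminus H_n^{-1}(Y_n)|\le2\,|M_n\setminus G_n(Y_n)|\to0 .$$

**Step 3: comparing frames.** Fix an interior point $x_0$. Take frames $E,E_n$ from (K4) for $F_n$ near $x_0$, and frames $E',E_n'$ from (K4) for $G_n$ near $Hx_0$.

Choose points $z^1,\dots,z^d$ close to $x_0$, in orthogonal directions from it. Then $u=(d_M(z^i,\cdot))_i$ is a smooth coordinate system near $x_0$. Likewise $u'=u\circ H^{-1}=(d_{M'}(Hz^i,\cdot))_i$ is one near $Hx_0$. Choose $\rho>0$ so small that $B(x_0,5\rho)$ and its image under $H$ lie in all these neighbourhoods, and let $V=B(x_0,\rho)$.

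For large $n$, any two points of $F_n(V\cap A_n)$ are joined in $M_n$ by a path of length less than $3\rho$. By (K2) and Step 1, this path stays where both $E_n$ and $E_n'$ are defined. Both frames are parallel along it. Hence
$$E_n'=E_n\Gamma_n\quad\text{on }F_n(V\cap A_n) \tag{10}$$
for a single constant matrix $\Gamma_n$.

Choose $z_n^i\in A_n$ converging to $z^i$, and put $u_n=(d_{M_n}(F_nz_n^i,\cdot))_i$. Since $H_nz_n^i\to Hz^i$, Lemma 4 applies to both $u_n\circ F_n$ and $u_n\circ G_n$. By that lemma, (K4) and Step 2, there are large sets $X_n$ on which the following hold with uniform $o(1)$ errors. For $x\in X_n\cap V$, the map $u_n$ is differentiable at $F_nx=G_nH_nx$, and
$$du_n(E_n)(F_nx)=du(E)(x)+o(1),\qquad du_n(E_n')(F_nx)=du'(E')(H_nx)+o(1).$$
These are identities between $d\times d$ matrices.

Every $x\in V$ is a limit of points $x_n\in X_n\cap V$. Evaluating at $x_n$ and using (10), we obtain
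$$\Gamma_n\longrightarrow\big[du(E)(x)\big]^{-1}\,du'(E')(Hx).$$
The left side does not depend on $x$. So the right side is a constant invertible matrix $\Gamma$. Since $u=u'\circ H$, this says that $E'=(H_*E)\Gamma$ on $H(V)$. Thus $H^*\nabla'=\nabla$ in the interior of $M$.

Finally, take parallel frames near a boundary point and near its image. On the interior part of a small neighbourhood, $dH$ has a constant matrix in these frames. This expresses the first derivatives of $H$ as smooth functions of $(x,H(x))$. By induction, all derivatives of $H$ extend continuously to the boundary. The same holds for $H^{-1}$. ∎

## 6. Proof of Theorem D

Let $M=[0,1]^d$ with the Euclidean metric. Let $\mathrm{Rot}(\varphi)$ denote rotation by $\varphi$ in the $(x_1,x_2)$-plane. For $\tau>0$, let $\nabla^\tau$ be the flat metric connection for which the frame $\mathrm{Rot}(\tau x_1)e_i$ is parallel. Differentiating the dual coframe shows that $|T(e_1,e_2)|=\tau$.

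**Twisting small balls.** For $n\ge2$, Vitali's theorem gives finitely many disjoint closed balls in the interior of $M$, of radii at most $1/n$, which cover all but volume $1/n$. Choose a smooth function $\zeta_n$ that equals $1$ on $[0,1-1/n]$, vanishes near $1$, and satisfies $|\zeta_n'|\le2n$. On each chosen ball $B(q,\rho)$, put
$$\Phi_n(x)=q+\mathrm{Rot}\big(\tau q_1\,\zeta_n(|x-q|/\rho)\big)(x-q),$$
and let $\Phi_n$ be the identity elsewhere. This is a volume-preserving diffeomorphism of $M$, with
$$|\Phi_n(x)-x|\le2/n,\qquad\operatorname{Lip}(\Phi_n^{\pm1})\le1+2\tau n .$$
Let $\Sigma_n$ be the union of the open shells $(1-1/n)\rho<|x-q|<\rho$. It is invariant under $\Phi_n$, and $|\Sigma_n|\le d/n$. Outside $\Sigma_n$, the differential $d\Phi_n$ is a rotation.

**Perforating the shells.** Using Vitali's theorem again, remove from $M$ finitely many open balls with disjoint closures contained in $\Sigma_n$, so that the remaining set $A_n$ satisfies $|A_n\cap\Sigma_n|\le e^{-n}$. Let $M_n=A_n$, with the Euclidean metric and connection.

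Replacing chords of the removed balls by great-circle arcs shows that, for $x,y\in A_n$,
$$|x-y|\le d_{M_n}(x,y)\le|x-y|+\big(\tfrac\pi2-1\big)\mathcal H^1([x,y]\setminus A_n)\le\tfrac\pi2|x-y|. \tag{11}$$

Fix a small $\sigma>0$. Choose $x'$ and $y'$ independently and uniformly from $B(x,\sigma)\cap M$ and $B(y,\sigma)\cap M$. Each fixed convex combination of $x'$ and $y'$ has probability density at most $C\sigma^{-d}$, and $|M\setminus A_n|\le d/n$. So for large $n$, uniformly in $x$ and $y$, some choice satisfies $x',y'\in A_n$ and $\mathcal H^1([x',y']\setminus A_n)\le\sigma$. By (11), $d_{M_n}(x,y)\le|x-y|+C\sigma$.

Hence the identity maps $F_n:A_n\to M_n$ have vanishing distortion. They realize convergence to the Euclidean cube, and $\kappa(F_n)\le\pi d/(2n)\to0$.

**The second limit.** Put $B_n=\Phi_n(A_n)$ and $G_n=\Phi_n^{-1}:B_n\to M_n$. Conditions (K1) and (K2) hold because $\Phi_n$ preserves volume and moves points by at most $2/n$.

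The differential $dG_n$ is a rotation outside $B_n\cap\Sigma_n$. That set has volume at most $e^{-n}$, and $dG_n$ and its inverse are $O(n)$ there. This proves (K3) for every finite $p$.

On the inner part of each ball $B(q,\rho)$,
$$G_n^*e_i=\mathrm{Rot}(\tau q_1)e_i=\mathrm{Rot}(\tau x_1)e_i+O(1/n).$$
Outside the balls, on a set of volume at most $1/n$, we have $G_n^*e_i=e_i$. The shells contribute $O(n^pe^{-n})$ to the $p$-th power of the $L^p$ error. So (K4) holds with limit connection $\nabla^\tau$.

Finally, by (11),
$$\operatorname{Lip}(G_n)\,|M\setminus B_n|\le\frac\pi2(1+2\tau n)\frac dn\longrightarrow\pi d\tau .$$
Take $\tau=a/(\pi d)$. The two limits are not isomorphic, since only one of them has torsion. ∎
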